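# Gravitational Lensing by Reflecting Born-Infeld Naked Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light rays of small impact parameter reach a Born-Infeld naked singularity in a finite time, and existing lensing calculations continue them to the antipodal side. We replace this prescription by a law derived from the linearized field equations, and find that the singularity is a mirror. A finite-energy wave packet of frequency $k$ is totally reflected at the point where it arrives, up to a relative error $O(k^{-1/4})$. This is proved for both polarizations on the fixed metric, and for the axial polarization with its coupling to gravitational waves included. Regular cores of vanishing optical size give the same law. Consequently, all images inside the innermost critical curve are displaced, and we count and bound them without using the strong deflection limit. We also prove that there are at most two photon spheres, and determine exactly when there are two.

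## I. Introduction

Light that passes close to a photon sphere can circle a compact object many times, producing a sequence of relativistic images [1, 2]. These images probe the strong-field geometry, which horizon-scale imaging has begun to resolve [3]. For a horizonless object, light can also return from inside the photon sphere. Reissner-Nordström (RN) naked singularities are an example: an infinite potential barrier turns the rays back and creates images inside the critical curve [4, 5].

The situation is different when gravity is coupled to Born-Infeld electrodynamics [6, 7], where photons follow an effective metric [8]. Numerical studies found one or two photon spheres around the naked singularities of this theory [9, 10]. Chen, Wang, Wu and Yang [10] showed that the RN barrier is absent, so that rays reach the singularity in a finite time. They continued each such ray instantaneously to the antipodal side and computed the images of the resulting transparent object. The same rule was later motivated by a regular core for the Janis-Newman-Winicour singularity [11], and applied to hot spots around both singularities [12]. However, the geodesic equation does not determine this continuation.

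Wave equations can be better behaved than geodesics at a static singularity [13]. Their boundary conditions have been analyzed for negative-mass Schwarzschild [14] and overcharged RN [15] spacetimes. Laguna [16] recently obtained high-frequency reflection phases at a negative-mass singularity for fixed multipole number $l$. Exact Maxwell fields in planar singular geometries show both mirror-like behavior and nonzero flux at the singularity [17], and linear waves around a flat-space Born-Infeld dyon were studied in [18]. These results do not settle the lensing problem. Even a regular center returns each partial wave with unit modulus. What distinguishes transmission from reflection is a factor $(-1)^l$, in the regime where $l$ grows in proportion to the frequency.

In this paper we analyze that regime and show that Born-Infeld naked singularities reflect light. Section II recalls the solution. Section III classifies its photon spheres exactly and examines regular cores. Section IV derives the reflection law, which is our main result. Sections V and VI apply it to point sources and to a celestial sphere, and Section VII concludes. We use geometrized units.

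## II. Born-Infeld Naked Singularity

The theory has the action

$$
\int d^4x\sqrt{-g}\,(R+4\mathcal L),\qquad 
\mathcal L=\frac1a\left[1-\sqrt{1-a(\mathbf E^2-\mathbf B^2)-a^2(\mathbf E\cdot\mathbf B)^2}\right],
\tag{1}
$$

with $a>0$. For electric and magnetic charges $Q$ and $P$, define

$$
q=\sqrt{Q^2+P^2}>0,\qquad r_a=(aq^2)^{1/4},\qquad S=\sqrt{1+r_a^4/r^4}.
$$

The static spherical solution of mass $M$ [7, 10] can be written as

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad 
F\equiv rf=r-2M+\frac2a\int_r^\infty r'^2\,[S(r')-1]\,dr' .
\tag{2}
$$

The function $F$ is analytic at $r=0$, where it takes the value

$$
F_0=2(M_*-M),\qquad M_*=\frac{\Gamma(1/4)^2\,q^{3/2}}{6\sqrt\pi\,a^{1/4}} .
\tag{3}
$$

Throughout, a naked singularity means a solution with $F_0>0$ and $f>0$ for all $r>0$. This is the family considered in [10]. Its tortoise coordinate is finite at the singularity,

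$$
x=\int_0^r\frac{dr'}{f(r')}=\frac{r^2}{2F_0}\,[1+O(r)],
\tag{4}
$$

and $r$ is an analytic function of $x^{1/2}$ there.

## III. Photon Trajectories

Up to a conformal factor, the effective metric of photons [8, 10] is

$$
-dt^2+dx^2+\frac{d\Omega^2}{V},\qquad V=\frac{f}{r^2S^2}=\frac{rF}{r^4+r_a^4}.
\tag{5}
$$

The potential $V$ is positive and vanishes at both ends of the half-line. Near the singularity, $V\simeq F_0r/r_a^4$ and $\partial_x^nV=O(x^{1/2-n})$. Photon spheres are the local maxima of $V$, so at least one exists.

### A. Photon Spheres

In this subsection primes denote derivatives with respect to $y=r/r_a$. Set

$$
\kappa=\frac{2q}{\sqrt a},\quad z=\frac1S,\quad \epsilon=\sqrt{1+y^4}-y^2,\quad 
\mathcal E=\int_y^\infty\epsilon\,dy,\quad h=y^3+\frac1y .
$$

Then $\mathcal F\equiv F/r_a=y+\kappa\mathcal E-2M/r_a$ and $r_a^2V=\mathcal F/h$. Thus $V'$ has the sign of $W=h\mathcal F'-h'\mathcal F$. Since $\epsilon'=-2y(1-z)$ and $h''=6y+2y^{-3}>0$, we have

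$$
\mathcal F''=\kappa g h'',\qquad g=\frac{z^2(1-z)}{1+2z^2},\qquad 
\frac{dg}{dz}=\frac{z(2-3z-2z^3)}{(1+2z^2)^2}.
\tag{6}
$$

Hence $g$ increases up to a point $y_1$ and decreases afterwards. This point corresponds to the real root $z_1\approx0.5536$ of $2z^3+3z=2$. The function $h'$ vanishes only at $y_0=3^{-1/4}$, where $z=1/2$. Because $1/2<z_1<1/\sqrt2$, we have $y_0<y_1<1$.

To count the zeros of $W$, introduce

$$
W_*=h-(y+d)h',\qquad d=\left.\frac{h-yh'}{h'}\right|_{y_1}.
$$

Here $d>0$, since $h-yh'=2/y-2y^3$. It follows that $W_*'=-(y+d)h''<0$, and $W_*$ changes sign only at $y_1$. Using eqn. (6), one finds

$$
W'W_*-WW_*'=hh''\mathcal J,\qquad 
\mathcal J=\kappa gW_*+(y+d)\mathcal F'-\mathcal F,\qquad 
\mathcal J'=\kappa g'W_* .
\tag{7}
$$

The factors $g'$ and $W_*$ have the same sign. So $\mathcal J$ is strictly increasing and has at most one zero.

If $W(y_1)\ne0$, apply Rolle's theorem to $W/W_*$ on $(0,y_1)$ and on $(y_1,\infty)$. One interval contains at most two zeros of $W$, and the other at most one. If $W(y_1)=0$, then $\mathcal J(y_1)=0$, and each interval contains at most one zero. In both cases $V$ has at most three critical points. Therefore, *every Born-Infeld naked singularity has either one or two photon spheres*, and it has two exactly when $W$ changes sign three times.

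To decide between these cases, write

$$
W=h'\left(\frac{2M}{r_a}-\mu\right),\qquad 
\mu=y+\kappa\mathcal E-\frac{h(1-\kappa\epsilon)}{h'} .
\tag{8}
$$

Differentiation gives

$$
\mu'=\frac{hh''}{h'^2}(1-\kappa K),\qquad 
K=\epsilon+gh'=\frac{\sqrt{1-z^2}\,(1-2z+4z^2)}{1+2z^2},\qquad K'=g'h' .
\tag{9}
$$

Thus $K$ falls from $1$ to $1/\sqrt3$ on $(0,y_0)$. It then rises to $K_1=(1-z_1^2)^{3/2}$ at $y_1$, and finally falls to zero. The critical points of $\mu$ satisfy $a/q^2=4K^2$, and there $r_a\mu/2$ equals

$$
M_c(y)=q\sqrt{\frac K2}\left(y+\frac{\mathcal E-gh}{K}\right).
\tag{10}
$$

At the two ends, $\mu(0)=2M_*/r_a>2M/r_a$ and $\mu(\infty)=\infty$. For $\kappa<\sqrt3$, $\mu$ tends to $+\infty$ on the left of $y_0$ and to $-\infty$ on the right. These signs are reversed for $\kappa>\sqrt3$. For $\kappa=\sqrt3$ the pole is removable, and $y_0$ is itself a zero of $W$. Counting sign changes in eqn. (8) on the intervals where $\mu$ is monotone gives the complete classification:

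- For $a/q^2\ge4$, there is one photon sphere.
- For $4K_1^2\le a/q^2<4$ or $a/q^2<4/3$, the function $4K^2-a/q^2$ changes sign at a single point $y_*$. There are two photon spheres if and only if $M>M_c(y_*)$.
- For $4/3\le a/q^2<4K_1^2\approx1.3345$, that function has zeros $y_{\rm I}\le y_0\le y_{\rm II}<y_{\rm III}$. There are two photon spheres if and only if $M>M_c(y_{\rm I})$ or $M_c(y_{\rm III})<M<M_c(y_{\rm II})$.

Eqn. (10) is the exact form of the boundary obtained numerically in [9, 10]. As $y\to\infty$ it gives $M_c/q\to\sqrt{8/9}$, the RN threshold. In the interior of the narrow third range, the second photon sphere disappears, reappears and disappears again as $M$ decreases.

### B. Rays Reaching the Singularity

Let $b_c^{-2}=\max V$, so that $b_c$ is the impact parameter of the innermost visible critical curve. Rays with $b>b_c$ have a turning point, while those with $b<b_c$ reach $x=0$. For the latter, define

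$$
\tau(x)=\int_0^x\frac{dx'}{\sqrt{1-b^2V}},\qquad 
\xi(x)=\int_0^x\frac{bV\,dx'}{\sqrt{1-b^2V}} .
\tag{11}
$$

On the equatorial plane, the two branches of the ray are

$$
\text{ingoing: }(t,\varphi)=(-\tau,-\xi),\qquad 
\text{outgoing: }(t,\varphi)=(\tau,\ \xi+\Delta).
\tag{12}
$$

The geodesic equation leaves $\Delta$ undetermined. The transparency rule of [10] is $\Delta=\pi$, and reflection is $\Delta=0$. Note that $x=0$ is not a point of the geometry (5). The area $4\pi/V$ of the surrounding spheres diverges there.

### C. Regular Cores

One may try to fix $\Delta$ by replacing a neighborhood of the singularity with a static spherical ball. Normalize time in the ball to agree with the exterior, and write its optical metric as $d\tilde x^2+\rho(\tilde x)^2d\Omega^2$ with $0\le\tilde x\le D$. We allow $\rho$ to jump at thin shells, where rays obey Snell's law and conserve $b$.

Let $\Theta(b)$ be the angle swept inside the core. A ray can reach $\tilde x$ only if $b\le\rho(\tilde x)$. Exchanging the order of integration therefore gives

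$$
\int_0^{b_c}\Theta(b)\,db\le2\int_0^Dd\tilde x\int_0^{\rho}\frac{b\,db}{\rho\sqrt{\rho^2-b^2}}=2D .
\tag{13}
$$

The impact parameters with $\Theta\ge\delta$ thus occupy a set of length at most $2D/\delta$. Any family of cores with $D\to0$ yields $\Delta=0$, in the sense of convergence in measure.

Moreover, $dt=\rho^2d\varphi/b\ge b\,d\varphi$ along every ray. An antipodal exit consequently takes a time

$$
\Delta t\ge\pi b .
\tag{14}
$$

No such core is both transparent and instantaneous. For example, a flat optical ball matched at $r=r_0$, as in the construction of [11], does give $\Theta\to\pi$. But its crossing time is $2\sqrt{V(r_0)^{-1}-b^2}$, which diverges as $r_0\to0$.

## IV. Reflection at the Singularity

We now determine $\Delta$ from the field equations, without modifying the spacetime.

### A. Wave Equations

Duality rotations preserve the Einstein-Born-Infeld equations and leave the metric unchanged [19]. We may therefore take $P=0$ until Section IV D. Perturbations then split into axial and polar sectors.

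With the metric held fixed, expanding eqn. (1) about the radial field $q/(r^2S)$ gives, in the static orthonormal frame,

$$
\mathcal L_2=\frac S2\left(\delta E_\perp^2+S^2\delta E_r^2-\delta B_\perp^2-S^{-2}\delta B_r^2\right).
\tag{15}
$$

Write the vector potential (axial sector, upper sign) or the dual potential (polar sector, lower sign) as $S^{\mp1/2}\Phi(t,x)$ times an odd-parity vector harmonic of degree $l\ge2$. The field equations become

$$
(\partial_t^2+\mathcal H_\pm)\Phi=0,\qquad 
\mathcal H_\pm=-\partial_x^2+U[S^{\pm1/2}]+LV,
\tag{16}
$$

where $L=l(l+1)$ and $U[\phi]=\partial_x^2\phi/\phi$.

Light also mixes with gravitational waves. This could matter, because gravitons follow the metric (2), in which the spheres shrink to a point, and might carry energy to the far side. In the axial sector, the linearized Einstein-Born-Infeld equations for the gravitational and electromagnetic amplitudes $u=(\Psi,\Phi)$ are $(\partial_t^2+\mathcal H)u=0$, with

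$$
\mathcal H=\begin{pmatrix}
-\partial_x^2+U[1/r]+\dfrac{\lambda f}{r^2} & -\mathcal C\\[2mm]
-\mathcal C & \mathcal H_++\dfrac{4q^2f}{r^4S}
\end{pmatrix},\qquad 
\mathcal C=\frac{2q\sqrt\lambda\,f}{r^3S^{1/2}},\qquad \lambda=L-2 .
\tag{17}
$$

These are eqns. (3.35)–(3.39) of Nomura, Yoshida and Soda [20] for the dual magnetic background. In their notation $4\pi G=1$, $\mathcal L_{\mathcal F}=1/S$ and $\mathcal L_{\tilde{\mathcal F}\tilde{\mathcal F}}=-a/S$, and we have reversed the sign of $\Psi$. They also follow from eqn. (26) of Moreno and Sarbach [21] after including the $(\mathbf E\cdot\mathbf B)^2$ term, which multiplies the electromagnetic centrifugal term by $S^{-2}$.

All three operators are nonnegative on smooth functions of compact support. Indeed, $-\partial_x^2+U[\phi]=-\phi^{-1}\partial_x\phi^2\partial_x\phi^{-1}$, and the remaining terms of eqn. (17) form the quadratic expression

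$$
\frac f{r^2}\left|\sqrt\lambda\,\Psi-\frac{2q\,\Phi}{rS^{1/2}}\right|^2+LV|\Phi|^2 .
$$

For fixed $l$, eqn. (4) shows that their potentials behave as

$$
\frac{\nu^2-1/4}{x^2}+O(x^{-3/2}),\qquad 
\nu=\begin{cases}1&\text{for }\mathcal H_+\text{ and }\mathcal H,\\ 0&\text{for }\mathcal H_-,\end{cases}
\tag{18}
$$

where the leading term multiplies the unit matrix in the coupled case. In the variable $r$, the radial equations have a regular singular point at the origin.

- In the axial sector the exponents are $3$ and $-1$, each occurring twice for $\mathcal H$. Solutions growing as $r^{-1}$ are not square integrable with respect to $dx\simeq r\,dr/F_0$. Thus $x=0$ is a limit-point endpoint. So is infinity, where the potential is bounded. Hence $\mathcal H_+$ and $\mathcal H$ are essentially self-adjoint [22], and no boundary condition can be chosen.
- In the polar sector the solutions behave as $x^{1/2}$ and $x^{1/2}\ln x$. The second makes the energy term $\int S^{-1}|\partial_x(S^{1/2}\Phi)|^2dx$ diverge. Finite energy selects the first, which defines the Friedrichs extension [22].

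In each case, finite energy fixes a unique evolution generated by a nonnegative self-adjoint operator.

### B. Wave Packets

Following the semiclassical treatment of scattering [23], we build a narrow beam from partial waves. Fix $0<b<b_c$, a time $T>0$, a point $X$ with $\tau(X)>T$, and a nonzero smooth function $A(s_1,s_2)$ of compact support. Below, $k$ is large and $C$ denotes constants independent of $k$. For a family of radial functions $G_{\omega l}(x)$, define

$$
[G]=k^{-1/2}\sum_l\int d\omega\,
A\!\left(\frac{\omega-k}{\sqrt k},\frac{l-bk}{\sqrt k}\right)
e^{-i\omega t}\,G_{\omega l}(x)\,Y_{ll}.
\tag{19}
$$

Here $Y_{ll}=N_l\sin^l\theta\,e^{il\varphi}$ is normalized, with $N_l>0$. We set $[G]=0$ for $x>X$, and let $\|\cdot\|$ be the $L^2$ norm with measure $dx\,d\Omega$. The sum has $O(\sqrt k)$ orthogonal terms, each integrated over a frequency range $O(\sqrt k)$. Therefore

$$
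\|[G]\|\le Ck^{1/4}\sup_{\omega,l}\|G_{\omega l}\|_{L^2(0,X)} .
\tag{20}
$$

The outgoing and ingoing packets are

$$
\Phi_\pm=\left[(\omega/p)^{1/2}e^{\pm i\sigma}\right],\qquad 
p=\sqrt{\omega^2-LV},\qquad \sigma=\int_0^xp\,dx' .
\tag{21}
$$

Since $b<b_c$, the ratio $p/k$ is bounded above and away from zero. Put $\omega=k+\sqrt k\,s_1$ and $l=bk+\sqrt k\,s_2$. Taylor expansion gives

$$
\sigma=k\int_0^x\sqrt{1-b^2V}\,dx'+\sqrt k\,(s_1\tau-s_2\xi)+O(1),
$$

where the remainder and all its $s$-derivatives are uniformly bounded. Poisson summation in $l$ and integration by parts in $s_1,s_2$ then yield, for every $N$,

$$
|\Phi_\pm|\le\frac{C_N\,k^{3/4}(\sin\theta)^{bk/2}}
{\left(1+\sqrt k\,|t\mp\tau|\right)^N\left(1+\sqrt k\,|\varphi\mp\xi|\right)^N}.
\tag{22}
$$

The angular difference is understood modulo $2\pi$. Away from $x=0$, the first $x$-derivative obeys the same bound with an extra factor $k$, and the $t$-derivative does so everywhere. Parseval's identity gives $\|\Phi_\pm\|^2\to2\pi\|A\|_{L^2}^2$ for $0<\pm t\le T$.

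Thus $\Phi_-$ follows the ingoing branch of eqn. (12), and $\Phi_+$ follows the outgoing branch with $\Delta=0$. A transmitted packet would instead have an additional factor $(-1)^l$ inside the sum.

Let $\zeta_0(x)$ be a smooth cutoff, supported inside $(0,X)$ and equal to one near the point $\tau(x)=T$. At $t=-T$, prescribe the purely electromagnetic ingoing data

$$
\Phi=\zeta_0\Phi_-,\qquad \partial_t\Phi=\zeta_0\,\partial_t\Phi_-,\qquad \Psi=\partial_t\Psi=0 .
$$

Our main result is the following reflection law.

*For every Born-Infeld naked singularity, the exact finite-energy solution of eqn. (16) or (17) with these data satisfies, for all $|t|\le T$,*

$$
\left\|\frac ik\,\partial_t\Phi-\Phi_--\mathcal R\,\Phi_+\right\|+\frac1k\|\partial_t\Psi\|\le Ck^{-1/4},
\qquad \mathcal R=e^{-i\pi(\nu+1/2)} .
\tag{23}
$$

The term containing $\Psi$ is absent for eqn. (16). Up to a weight, $\partial_t\Phi$ is the tangential electric field in the axial sector and the tangential magnetic field in the polar sector. The whole beam therefore leaves along $\Delta=0$. The fraction of its energy that is transmitted or converted into gravitational waves tends to zero.

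### C. Derivation of the Reflection Law

We construct an approximate solution and control its error by energy conservation. For the coupled system, define

$$
\eta=\frac{\mathcal C}{L(f/r^2-V)}=\frac{2q\sqrt\lambda}{L\,r_a^4}\,(r^4+r_a^4)^{3/4}.
\tag{24}
$$

This will be the ratio of the gravitational amplitude to the electromagnetic one. On $(0,X]$, the functions $\eta$, $\partial_x\eta$ and $\partial_x^2\eta$ are all $O(1/k)$. In addition,

$$
\mathcal C\eta=\frac{4q^2\lambda fS}{Lr_a^4}=O(x^{-3/2})
$$

uniformly in $l$. Let $\tilde{\mathcal H}=\mathcal H_{22}-\mathcal C\eta$ in the coupled case. On the fixed metric, let $\tilde{\mathcal H}=\mathcal H_\pm$ and omit the first component of all vectors below. In every case,

$$
\tilde{\mathcal H}=-\partial_x^2+LV+\frac{\nu^2-1/4}{x^2}+O(x^{-3/2}),
\tag{25}
$$

with a remainder that is uniform in $l$.

**Radial modes.** We solve $\tilde{\mathcal H}\psi=\omega^2\psi$ by comparison with Bessel functions, in the manner of Olver [24]. Substituting

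$$
\psi=2e^{-i\pi(2\nu+1)/4}(\omega/p)^{1/2}\,w(\sigma)
$$

gives

$$
\frac{d^2w}{d\sigma^2}+\left(1-\frac{\nu^2-1/4}{\sigma^2}\right)w=\mathcal U w,
\tag{26}
$$

where

$$
\mathcal U=(\nu^2-\tfrac14)\left(\frac1{p^2x^2}-\frac1{\sigma^2}\right)
-p^{-3/2}\,\partial_x^2p^{-1/2}+O(k^{-2}x^{-3/2}).
$$

The estimates $\partial_x^nV=O(x^{1/2-n})$ imply $\sigma=px\,[1+O(x^{1/2})]$ and $p^{1/2}\partial_x^2p^{-1/2}=O(x^{-3/2})$. Hence

$$
|\mathcal U|\le Ck^{-2}x^{-3/2}\le Ck^{-1/2}\sigma^{-3/2}.
$$

Let $j=\sqrt{\pi\sigma/2}\,J_\nu(\sigma)$ and $n=\sqrt{\pi\sigma/2}\,Y_\nu(\sigma)$. The solution behaving as $\sigma^{\nu+1/2}$ obeys

$$
w(\sigma)=j(\sigma)+\int_0^\sigma\big(n(\sigma)j(\sigma')-j(\sigma)n(\sigma')\big)\,\mathcal U(\sigma')w(\sigma')\,d\sigma' .
\tag{27}
$$

Write $m=\min(1,\sigma)$ and $m'=\min(1,\sigma')$. For $\nu=0,1$, the kernel is bounded by

$$
C\,(m/m')^{\nu+1/2}\,m'(1+|\ln m'|),
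$$

and its $\sigma$-derivative by the same expression divided by $m$. The integral $\int_0^\infty m(1+|\ln m|)\sigma^{-3/2}d\sigma$ converges. Iteration of eqn. (27) therefore converges and gives

$$
|w-j|\le Ck^{-1/2}m^{\nu+1/2},\qquad 
|\partial_\sigma(w-j)|\le Ck^{-1/2}m^{\nu-1/2}.
\tag{28}
$$

The function $j$ differs from $\cos(\sigma-\pi(2\nu+1)/4)$ by at most $C\min(1,1/\sigma)$, and the corresponding derivative estimate holds for $\sigma\geq1$. Consequently,

$$
\psi=(\omega/p)^{1/2}\left(e^{-i\sigma}+\mathcal Re^{i\sigma}\right)+\hat\psi,\qquad 
\|\hat\psi\|_{L^2(0,X)}\le Ck^{-1/2},\qquad 
\|\partial_x\hat\psi\|_{L^2(x_1,X)}\le Ck^{1/2},
\tag{29}
$$

for any fixed $x_1>0$. The coefficient $\mathcal R$ is the usual Bessel phase, found at fixed $l$ in [16]. Eqn. (29) shows that it is unchanged for $l\sim bk$. For $\nu=1$, eqn. (28) also gives $|\psi|\le C\min(1,kx)^{3/2}$ and $|\partial_x\psi|\le Ck$, so that

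$$
\|x^{-3/2}\psi\|_{L^2(0,X)}+\|\partial_x\psi\|_{L^2(0,X)}\le Ck .
\tag{30}
$$

**Gravitational coupling.** Take $v=([\eta\psi],[\psi])$. It solves the second row of eqn. (17) exactly on $(0,X)$. In the first row, the terms of order $k$ cancel by eqn. (24), leaving $[Z]$ with

$$
Z=\eta\left(\mathcal C\eta+U[1/r]-U[S^{1/2}]-\frac{2f}{r^2}-\frac{4q^2f}{r^4S}\right)\psi
-2\,\partial_x\eta\,\partial_x\psi-\psi\,\partial_x^2\eta .
\tag{31}
$$

The two inverse-square terms in the parenthesis cancel, so it is $O(x^{-3/2})$. Eqn. (30) now gives $\|Z\|_{L^2(0,X)}\le C$, and eqn. (20) gives $\|[Z]\|\le Ck^{1/4}$. On the fixed metric there is no such residual.

**Error estimate.** Write $v=(0,\Phi_-+\mathcal R\Phi_+)+\hat v$. By eqns. (20) and (29),

$$
k\|\hat v\|+\|\partial_t\hat v\|+\|\partial_x\hat v\|_{x_1<x<X}\le Ck^{3/4}.
\tag{32}
$$

Choose a smooth cutoff $\zeta(t,x)$ that equals one near the curve $\tau(x)=|t|$ and equals $\zeta_0$ near $t=-T$. Require it to vanish near and beyond $x=X$, and to be independent of $x$ for $x<x_1$. Then $\zeta v$ lies in the domain of the self-adjoint operator. In the axial sector this follows from essential self-adjointness, and in the polar sector from the absence of a logarithmic term in $\psi$.

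The cutoff adds to the residual the terms

$$
(\partial_t^2\zeta-\partial_x^2\zeta)\,v+2\,\partial_t\zeta\,\partial_tv-2\,\partial_x\zeta\,\partial_xv .
$$

They are supported away from the ray, where eqn. (22) makes $\Phi_\pm$ smaller than any power of $1/k$. By eqn. (32), their norm is $O(k^{3/4})$. Thus

$$
\|(\partial_t^2+\mathcal H)\zeta v\|\le Ck^{3/4}.
$$

Let $e=u-\zeta v$. Its initial data are supported in $x\geq x_1$, where the potential is $O(k^2)$. Eqns. (22) and (32) show that its initial energy norm is $O(k^{3/4})$. Since $\mathcal H$ is self-adjoint and nonnegative, the energy inequality gives

$$
\left(\|\partial_te\|^2+\|\mathcal H^{1/2}e\|^2\right)^{1/2}
\le Ck^{3/4}+\int_{-T}^t\|(\partial_t^2+\mathcal H)\zeta v\|\,dt'\le Ck^{3/4}.
\tag{33}
$$

The same holds with $\mathcal H_\pm$ in place of $\mathcal H$. Finally, $\omega/k=1+O(k^{-1/2})$ on the support of $A$. Eqns. (20), (22) and (32) therefore give

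$$
\frac ik\,\partial_t(\zeta v)=(0,\Phi_-+\mathcal R\Phi_+)+O(k^{-1/4})
$$

in norm. Together with eqn. (33), this proves eqn. (23).

### D. Polarization

Let $E_n$ and $H_n$ be the components of the wave fields normal to the orbital plane. For $P=0$, they belong to the axial and polar sectors, respectively. On the fixed metric, eqn. (23) gives

$$
(E_n,H_n)\to-i\,(-E_n,\,H_n),
\tag{34}
$$

apart from the common propagation phase. This is the reflection law of a perfect conductor, with an extra phase $-i$. It agrees with eqn. (15), according to which the impedance $1/S$ vanishes at the singularity.

For a dyon, a duality rotation replaces $E_n$ and $H_n$ by $QE_n+PH_n$ and $QH_n-PE_n$. Describe a linear polarization far from the lens by $(E_n,H_n)\propto(\cos\chi,\sin\chi)$. Then

$$
\chi_{\rm out}=2\arctan(P/Q)-\chi_{\rm in}\pmod\pi .
\tag{35}
$$

This is the behavior of the perfect electromagnetic conductor of Lindell and Sihvola [25]. Ray paths depend only on $q$, but the reflected polarization determines $\arctan(P/Q)$ modulo $\pi/2$.

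## V. Relativistic Images

Images formed by rays with $b>b_c$ do not involve the singularity and are unaffected. These include the images between two critical curves. For $b<b_c$, the reflection law gives the total change in azimuth

$$
I(b)=2\xi(\infty)=2b\int_0^\infty\frac{r^2\,dr}{(r^4+r_a^4)\sqrt{1-b^2V}} .
\tag{36}
$$

The deflection angle is $I-\pi$, whereas transparency would give $I$.

The integrand increases with $b$, so $I$ increases strictly from $I(0)=0$. It diverges as $b\to b_c$, because $1-b_c^2V$ vanishes at least quadratically at the highest peak. Let $\gamma\in(0,\pi)$ be the angle between a distant source and a distant observer, as seen from the lens. *There is exactly one image inside the innermost critical curve for each of the values*

$$
I=\gamma+2\pi n,\qquad I=2\pi-\gamma+2\pi n,\qquad n=0,1,2,\dots,
\tag{37}
$$

*and there are no others.* The two sequences lie on opposite sides of the lens. This count holds for one or two photon spheres.

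The positions can be bounded explicitly. We have $0<V\le b_c^{-2}$ and $\int_0^\infty r^2dr/(r^4+r_a^4)=\pi/(2\sqrt2\,r_a)$. Eqn. (36) then gives

$$
\left(\frac1{b_c^2}+\frac{\pi^2}{2r_a^2I^2}\right)^{-1/2}<b<\min\left(b_c,\ \frac{\sqrt2\,r_aI}{\pi}\right).
\tag{38}
$$

For a source almost behind the observer, $\gamma$ is small and the innermost image has $b\simeq\sqrt2\,r_a\gamma/\pi$. In geometric optics, this image contributes the backscattering cross section

$$
\lim_{\gamma\to0}\frac{b}{I'(b)\sin\gamma}=\frac{2r_a^2}{\pi^2}.
\tag{39}
$$

This is the cross section of a mirror ball of radius $2\sqrt2\,r_a/\pi$. It is independent of $M$ and measures $aq^2$ directly.

For a source directly behind the lens, the images become rings at $I=(2n+1)\pi$. Transparency would instead produce a central spot and rings at $I=2\pi,4\pi,\dots$. The two sets of rings interlace.

When the highest peak of $V$ is unique and nondegenerate, eqn. (36) has the strong deflection form [2, 10]

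$$
I=-\bar a\ln(b_c^2/b^2-1)+\bar b+o(1).
$$

The high-order rings therefore satisfy

$$
\frac{b_c^2}{b_n^2}-1\simeq\exp\left(\frac{\bar b-(2n+1)\pi}{\bar a}\right).
\tag{40}
$$

Compared with the transparent ring at $I=2\pi n$, the distance from the critical curve is multiplied by $e^{-\pi/\bar a}$.

The difference is large at low orders. For $q=1.2M$ and $a=2M^2$, Ref. [10] gives $b_c=3.4811M$. Eqn. (38) places the first reflected ring in $1.62M<b<1.85M$, while the first transparent ring would have $b>2.52M$.

## VI. Celestial Sphere Images

Now let the observer and a surrounding luminous sphere lie at finite positions $x_O<x_S$ outside the photon spheres. For a ray with $b<b_c$, the change in azimuth is $I=\xi(x_O)+\xi(x_S)$. This again increases strictly from zero to infinity.

Every such ray, traced backward from the observer, ends on the luminous sphere. Since $|\mathcal R|=1$, the singularity absorbs no light and casts no shadow. This conclusion of [10] survives, and now follows from the wave equations.

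The picture inside the critical curve is nevertheless different. By eqn. (12), the branches with $\Delta=0$ and $\Delta=\pi$ are antipodal at equal times. The reflected picture is therefore exactly the transparent picture of a sphere whose pattern has been replaced by its antipodal copy. Its center shows the sky behind the observer, and a bright dot behind the lens produces only rings. Thus the central spot that distinguishes Born-Infeld from RN singularities in the images of [10] is absent.

## VII. Conclusions

We have derived the behavior of light at Born-Infeld naked singularities from the linearized field equations. The findings are as follows.

- **Reflection.** Finite-energy wave packets are totally reflected, with the error bound (23). This holds for both polarizations on the fixed metric, and for the axial polarization in the coupled Einstein-Born-Infeld system.
- **Regular cores.** Static spherical cores of vanishing optical radius also reflect. A transparent core must delay a ray by at least $\pi b$.
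- **Photon spheres.** There are always one or two, and eqn. (10) gives the exact boundary between the two cases.
- **Images.** Those inside the innermost critical curve are counted by eqn. (37) and bounded by eqn. (38). The innermost image measures $aq^2$, and the reflected polarization depends on $P/Q$.

We have not treated gravitational coupling in the polar sector, so eqns. (34) and (35) are established only on the fixed metric. The axial result alone excludes a transparency rule valid for both polarizations. The analysis is linear, and the bound on cores does not cover a change of spatial topology. We also make no claim about the stability of the background, since polar instabilities are known for negative-mass Schwarzschild and overcharged RN singularities [26]. It would be useful to extend the reflection law to the coupled polar system, and to recompute with it the hot-spot light curves of [12].
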